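\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage[leqno]{amsmath}
\usepackage{amsthm}

\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\newcommand{\ga}{\mathfrak a}
\newcommand{\gb}{\mathfrak b}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\otp}{\operatorname{otp}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\mad}{\operatorname{MAD}}
\newcommand{\seq}[2]{\langle #1\colon #2\rangle}
\newcommand{\set}[2]{\{#1\colon #2\}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{Singular madness without scales}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 03E05; Secondary: 03E04, 03E17}
\keywords{almost disjoint family, singular cardinal, bounding number,
least upper bound}

\begin{document}

\begin{abstract}
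Let $\mu$ be a singular cardinal and let $\mad(\mu)$ be the set of sizes
of nontrivial maximal almost disjoint families on $\mu$. Kojman, Kubi\'s
and Shelah solved two problems of Erd\H os and Hechler by showing that
$\ga_\mu=\min\mad(\mu)$ is at least $\min\{\gb_\mu,\gb_{\cf\mu}\}$, and
that $\mad(\mu)$ contains every cardinal $\lambda$ with
$\ga_\mu\le\lambda<\gb_\mu$, as well as $\gb_\mu$ if this is the
successor of a regular cardinal and is at least $\ga_\mu$. Their proof
depends on the existence of smooth pcf scales.

We give a short, self-contained proof which uses neither scales nor exact
upper bounds. The same construction serves for $\lambda$ below or above
$\mu$, regular or singular.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
Throughout, $\mu$ is a singular cardinal and $\kappa=\cf\mu$. Call a set
\emph{large} if it has size $\mu$ and \emph{small} if it has size less
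than $\mu$. A union of fewer than $\kappa$ small sets is small. Two sets
are \emph{almost disjoint} if their intersection is small. A family $\cA$
of pairwise almost disjoint large subsets of a large set $\Omega$ is an
\emph{ad family}, and it is \emph{mad in} $\Omega$ if every large subset
of $\Omega$ has large intersection with some member of $\cA$. Mad
families with fewer than $\kappa$ members are regarded as trivial, and
$\mad(\mu)$ is the set of sizes of the remaining ones.

Erd\H os and Hechler \cite{EH} showed that $\mu\in\mad(\mu)$ when
$\theta^\kappa<\mu$ for all $\theta<\mu$. They asked whether
$\mu\notin\mad(\mu)$ is consistent, and whether $2^\kappa<\mu$ is enough
for $\mu\in\mad(\mu)$. Kojman, Kubi\'s and Shelah \cite{KKS} answered yes
to both questions by comparing $\mad(\mu)$ with two bounding numbers. The
purpose of this note is to simplify the proof of their theorem.

\subsection{Notation}
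Put $\ga_\mu=\min\mad(\mu)$. For sets, $X\subseteq^*Y$ means that
$X\setminus Y$ is small. For ordinal functions on $\kappa$, $f\le^*g$
means that $f(i)\le g(i)$ for all sufficiently large $i<\kappa$, and
$=^*$ is the associated equivalence. The least size of a
$\le^*$-unbounded subset of ${}^\kappa\kappa$ is $\gb_\kappa$.

By a \emph{product} we mean a set $P=\prod_{i<\kappa}\mu_i$, where the
$\mu_i$ are regular and increase strictly to $\mu$. The least size of a
$\le^*$-unbounded subset of $P$ is $\gb(P)$, and $\gb_\mu$ is the
supremum of $\gb(P)$ over all products. Deleting an initial segment of
the factors does not affect $\gb(P)$, so we always assume
$\mu_0>\kappa^+$. Then $P$ is closed under pointwise suprema of
$\kappa^+$ functions, and it contains the function
\[
m(i)=\sup_{j<i}\mu_j ,
\]
whose values tend to $\mu$. Note that $\gb(P)>\mu$, since
$\set{g_\xi}{\xi<\mu}\subseteq P$ is bounded by
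$i\mapsto\sup_{\xi<m(i)}g_\xi(i)$.

\subsection{The results}
We prove the following statements, which are Theorems 2.1 and 2.3 of
\cite{KKS}.

\begin{enumerate}
\item[(1)] $\ga_\mu\ge\min\{\gb_\mu,\gb_\kappa\}$.
\item[(2)] If $\ga_\mu\le\lambda<\gb_\mu$, or if
$\ga_\mu\le\lambda=\gb_\mu$ and $\lambda$ is the successor of a regular
cardinal, then $\lambda\in\mad(\mu)$.
\end{enumerate}

The difficulty lies in (2). In \cite{KKS} there are separate arguments
for regular $\lambda<\mu$, for regular $\lambda>\mu$ and for singular
$\lambda$. The second of these needs a \emph{smooth scale}: an increasing
cofinal sequence in a product, whose terms at points of cofinality
$>\kappa$ are exact upper bounds of the earlier terms. Its existence is
derived from four results quoted from \cite{EUB,351,CA}. The scale is
then rebuilt to make it continuous at the remaining limits, and small mad
families are glued along it.

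Two observations allow us to do without scales. First, the gluing works
along any strictly increasing chain in $\cP(\mu)/[\mu]^{<\mu}$ whose
initial segments of cofinality $>\kappa$ have suprema
(Lemma~\ref{glue}). The chain need not be continuous or cofinal, and its
length need not be regular. Second, a mere \emph{least} upper bound of a
set of functions yields such a supremum, whatever the cofinalities of its
values (Lemma~\ref{sup}). So there is no need to prove exactness, to show
that these cofinalities tend to $\mu$, or to move to a new product. It is
enough to choose a rapidly increasing sequence in the given product and
to control it at the single cofinality $\kappa^+$.

The remaining ingredients have known sources. The idea of gluing,
Lemma~\ref{fill} and the argument for (1) are from \cite{KKS}. The
rounding of functions in Lemma~\ref{lub} and the domination of suprema
along ladders in Lemma~\ref{chain} are techniques of Shelah \cite{CA};
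see \cite[\S2]{AM} and \cite{ABC,EUB} for expositions. The second case of
Lemma~\ref{ladders} is a fragment of his partial square argument
\cite[\S4]{351}. The little that we need of these techniques is proved in
full, and the proofs of (1) and (2) quote nothing beyond the basic
properties of closed unbounded sets. We do not revisit the applications
to large cardinal models in \cite[\S3]{KKS}.

\subsection{Preliminary facts}
The number $\ga_\mu$ enters the proof of (2) through one lemma.

\begin{lemma}\label{fill}
Pairwise disjoint large subsets $D_j$ $(j<\kappa)$ of a large set $X$
can be extended to a mad family in $X$ of size at most $\ga_\mu$.
\end{lemma}

\begin{proof}
Take a mad family $\cB$ of size $\ga_\mu$ and distinct $B_j\in\cB$ for
$j<\kappa$. After removing from each $B_j$ the small set
$B_j\cap\bigcup_{k<j}B_k$, we may assume that the $B_j$ are pairwise
disjoint. The large traces of members of $\cB$ on $\bigcup_jB_j$ form a
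mad family in that set. Transfer it to $\bigcup_jD_j$ by a bijection
taking each $B_j$ onto $D_j$, and add $X\setminus\bigcup_jD_j$ if this
set is large.
\end{proof}

\section{Inequalities}

\subsection{The lower bound}

\begin{theorem}\label{lower}
$\ga_\mu\ge\min\{\gb_\mu,\gb_\kappa\}$.
\end{theorem}

\begin{proof}
Let $\cA$ be an ad family with
$\kappa\le|\cA|<\min\{\gb_\mu,\gb_\kappa\}$, and fix a product
$P=\prod_i\mu_i$ with $\gb(P)>|\cA|$. Choose distinct $A_i\in\cA$ for
$i<\kappa$. The sets $D_i=A_i\setminus\bigcup_{j<i}A_j$ are large and
pairwise disjoint, and each $A\in\cA$ is almost disjoint from all but at
most one of them. As $|\cA|<\gb_\kappa$, there is a strictly increasing
$t\colon\kappa\to\kappa$ such that every $A\in\cA$ satisfies
$|A\cap D_i|<\mu_{t(i)}$ for all sufficiently large $i$.

Pick distinct points $x_{i,\xi}\in D_i$ for $\xi<\mu_{t(i)}$. For each
$A\in\cA$, the set $\set{\xi}{x_{i,\xi}\in A}$ is bounded in $\mu_{t(i)}$
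for all sufficiently large $i$. We have
$\gb(\prod_i\mu_{t(i)})\ge\gb(P)$, as one sees by extending functions by
zero. Hence there is $g\in\prod_i\mu_{t(i)}$ such that, for each
$A\in\cA$, this set is contained in $g(i)$ for all sufficiently large
$i$. Now
\[
Z=\set{x_{i,\xi}}{i<\kappa,\ g(i)\le\xi<\mu_{t(i)}}
\]
is large, and each $A\in\cA$ meets fewer than $\kappa$ of the small sets
$Z\cap D_i$. So $\cA$ is not mad.
\end{proof}

Martin's Axiom gives $\gb_{\aleph_0}=2^{\aleph_0}$, so the first question
of Erd\H os and Hechler is answered.

\begin{corollary}[\cite{KKS}]
Under Martin's Axiom, $\mu\notin\mad(\mu)$ whenever $\kappa=\aleph_0$ and
$\mu<2^{\aleph_0}$.
\end{corollary}

\subsection{From $\ga_\mu$ to $\gb_\mu$}

\begin{theorem}\label{main}
Let $\lambda\ge\ga_\mu$ be a cardinal. If $\lambda<\gb_\mu$, or if
$\lambda=\gb_\mu$ is the successor of a regular cardinal, then
$\lambda\in\mad(\mu)$.
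\end{theorem}

We first turn a chain of sets with enough suprema into a mad family. We
then obtain suprema from least upper bounds of functions, and finally
construct a sequence of functions which has these bounds.

\subsubsection{Chains of sets}
A \emph{supremum} of a family of subsets of $\Omega$ is a
$\subseteq^*$-least $\subseteq^*$-upper bound of the family among the
subsets of $\Omega$.

\begin{lemma}\label{glue}
Let $\lambda\ge\ga_\mu$ be a cardinal and let
$\seq{X_\alpha}{\alpha<\lambda}$ be subsets of a large set $\Omega$ such
that
\begin{enumerate}
\item[(a)] if $\beta<\alpha$, then $X_\beta\subseteq^*X_\alpha$ and
$X_\alpha\setminus X_\beta$ is large;
\item[(b)] if $\delta\le\lambda$ and $\cf\delta>\kappa$, then
$\set{X_\alpha}{\alpha<\delta}$ has a supremum.
\end{enumerate}
Then $\lambda\in\mad(\mu)$.
\end{lemma}

\begin{proof}
Put $X_\lambda=\Omega$. For $\delta\le\lambda$, let $\cG_\delta$ consist
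of the large subsets of $X_\delta$ which are almost disjoint from every
$X_\alpha$ with $\alpha<\delta$. We find an ad family
$\cA_\delta\subseteq\cG_\delta$ of size at most $\ga_\mu$ such that every
member of $\cG_\delta$ has large intersection with some member of
$\cA_\delta$.

If $\cf\delta\ne\kappa$, then $\set{X_\alpha}{\alpha<\delta}$ has a
supremum $U$. For $\cf\delta>\kappa$ this is (b); otherwise, and in
particular if $\delta$ is zero or a successor, take the union over a
cofinal subset of $\delta$ of size less than $\kappa$. For
$Z\in\cG_\delta$ the set $\Omega\setminus Z$ is an upper bound, so
$Z\subseteq^*X_\delta\setminus U$. Let $\cA_\delta=\{X_\delta\setminus U\}$
if $X_\delta\setminus U$ is large, and $\cA_\delta=\emptyset$ otherwise.

If $\cf\delta=\kappa$, take a strictly increasing sequence
$\seq{\alpha_j}{j<\kappa}$ of successor ordinals cofinal in $\delta$, and
put
\[
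D_j=(X_\delta\cap X_{\alpha_j})\setminus\bigcup_{k<j}X_{\alpha_k}.
\]
These sets are pairwise disjoint, and they are large because
$X_{\alpha_j}\setminus X_{\alpha_j-1}\subseteq^*D_j$. Since
$X_\delta\cap X_{\alpha_j}\subseteq\bigcup_{k\le j}D_k$, a large subset
of $X_\delta$ belongs to $\cG_\delta$ exactly when it is almost disjoint
from every $D_j$. Apply Lemma~\ref{fill} in $X_\delta$ and let
$\cA_\delta$ consist of the added sets.

Let $\cA=\bigcup_{\delta\le\lambda}\cA_\delta$. This is an ad family: for
$\alpha<\delta$, the members of $\cA_\alpha$ lie inside $X_\alpha$ and
those of $\cA_\delta$ are almost disjoint from $X_\alpha$. Each
$\cA_{\alpha+1}$ is nonempty by (a), so $|\cA|=\lambda$. Given a large
$Z\subseteq\Omega$, let $\delta\le\lambda$ be least such that
$Z\cap X_\delta$ is large. Then $Z\cap X_\delta\in\cG_\delta$, so $Z$ has
large intersection with a member of $\cA_\delta$. Thus $\cA$ is mad.
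\end{proof}

\subsubsection{Least upper bounds}
Fix a product $P=\prod_i\mu_i$ and let $Q=\prod_i(\mu_i+1)$. Upper bounds
of functions are taken in $(Q,\le^*)$. Put
\[
\Omega=\set{(i,\xi)}{i<\kappa,\ \xi<\mu_i},\qquad
X(f)=\set{(i,\xi)\in\Omega}{\xi<f(i)}
\]
for $f\in Q$. If $f\le^*g$, then $X(f)\subseteq^*X(g)$.

\begin{lemma}\label{sup}
If $h$ is a least upper bound of $F\subseteq Q$, then $X(h)$ is a
supremum of $\set{X(f)}{f\in F}$.
\end{lemma}

\begin{proof}
The set $X(h)$ is an upper bound. Suppose that $Y$ is another one and
that $Z=X(h)\setminus Y$ is large. Let $Z_i=\set{\xi}{(i,\xi)\in Z}$. For
each $j<\kappa$ there are unboundedly many $i$ with $|Z_i|>\mu_j$, since
otherwise $Z$ would be small. So we can choose a strictly increasing
sequence $\seq{i_j}{j<\kappa}$ with $|Z_{i_j}|>\mu_j$. Let $g(i_j)$ be
the $\mu_j$-th element of $Z_{i_j}$, and let $g$ agree with $h$
elsewhere.

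As $g(i_j)<h(i_j)$ for all $j$, the function $g$ is not an upper bound of
$F$. Take $f\in F$ with $f\not\le^*g$. Since $f\le^*h$, we have
$f(i_j)>g(i_j)$ for unboundedly many $j$, and each such $j$ contributes
at least $\mu_j$ points to $Z\cap X(f)$. This contradicts
$X(f)\subseteq^*Y$.
\end{proof}

Let $\seq{f_\alpha}{\alpha<\lambda}$ be $\le^*$-increasing in $Q$. An
ordinal $\gamma\le\lambda$ of cofinality $\kappa^+$ is \emph{flat} if
there is a pointwise nondecreasing sequence $\seq{s_\xi}{\xi<\kappa^+}$
in $Q$ such that each $s_\xi$ is $\le^*$ some $f_\alpha$ with
$\alpha<\gamma$, and each $f_\alpha$ with $\alpha<\gamma$ is $\le^*$ some
$s_\xi$.

\begin{lemma}\label{lub}
If every $\gamma\le\lambda$ of cofinality $\kappa^+$ is flat, then
$\set{f_\alpha}{\alpha<\delta}$ has a least upper bound whenever
$\delta\le\lambda$ and $\cf\delta>\kappa$.
\end{lemma}

\begin{proof}
If $\cf\delta=\kappa^+$, let $\langle s_\xi\rangle$ witness that $\delta$
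is flat. The pointwise supremum $s$ of the $s_\xi$ is an upper bound. For
any upper bound $g$ there is one final segment of $\kappa$ on which
$s_\xi\le g$ for $\kappa^+$ many $\xi$, and on that segment $s\le g$.

Now let $\cf\delta>\kappa^+$. A \emph{grid} is a set $S$ of $\kappa$
ordinals which contains every $\mu_i$. Round $f\in Q$ up to $S$ by
putting
\[
f^S(i)=\min\set{\sigma\in S}{\sigma\ge f(i)}.
\]
Rounding maps $Q$ into $Q$ and preserves both $\le$ and $\le^*$.

For each grid $S$, the sequence $\seq{f_\alpha^S}{\alpha<\delta}$ is
eventually constant modulo $=^*$. Otherwise take $\kappa^+$ successive
changes of value, with supremum $\gamma<\delta$, and let
$\langle s_\xi\rangle$ witness that $\gamma$ is flat. At each of the
$\kappa$ coordinates, $s_\xi^S(i)$ is nondecreasing in $\xi$ and has at
most $\kappa$ values. So $s_\xi^S$ is constant from some $\xi_0<\kappa^+$
on. Every sufficiently large $\alpha<\gamma$ satisfies
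$s_{\xi_0}\le^*f_\alpha\le^*s_\xi$ for some $\xi\ge\xi_0$, and hence
$f_\alpha^S=^*s_{\xi_0}^S$. This contradicts the choice of $\gamma$.

Let $h_S$ be the eventual value. It is an upper bound of
$\set{f_\alpha}{\alpha<\delta}$, and $h_S\le^*g$ for every upper bound
$g$ with $\ran g\subseteq S$, because $g^S=g$. Suppose that no $h_S$ is a
least upper bound. Then each grid $S$ is contained in a grid $T$ with
$h_T\ne^*h_S$: take $T=S\cup\ran g$, where $g$ is an upper bound and
$h_S\not\le^*g$. Taking unions at limits, we get increasing grids $S_\xi$
$(\xi<\kappa^+)$ with $h_{S_{\xi+1}}\ne^*h_{S_\xi}$. As
$\cf\delta>\kappa^+$, a single $\alpha<\delta$ satisfies
$f_\alpha^{S_\xi}=^*h_{S_\xi}$ for all $\xi$. But at each of the $\kappa$
coordinates, the ordinal $f_\alpha^{S_\xi}(i)$ is nonincreasing in $\xi$.
So $f_\alpha^{S_\xi}$ is eventually constant, a contradiction.
\end{proof}

\subsubsection{The construction}
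Assume from now on that
\begin{equation}\tag{$*$}
\lambda<\gb(P),\quad\text{or}\quad
\lambda=\gb(P)=\nu^+\text{ with $\nu$ regular.}
\end{equation}
For each $\delta\le\lambda$ of cofinality $\kappa^+$ fix a \emph{ladder}
$C_\delta$, that is, a cofinal subset of $\delta$ of order type
$\kappa^+$. The two alternatives in $(*)$ are distinguished only in the
next lemma.

\begin{lemma}\label{ladders}
There are families $\cP_\alpha\subseteq[\alpha]^{\le\kappa^+}$
$(\alpha<\lambda)$, each of size less than $\gb(P)$, such that every
$\delta\le\lambda$ of cofinality $\kappa^+$ has a cofinal subset $C$ with
$C\cap\alpha\in\cP_\alpha$ for all $\alpha\in C_\delta$.
\end{lemma}

\begin{proof}
If $\lambda<\gb(P)$, let $\cP_\alpha$ consist of all the sets
$C_\delta\cap\alpha$, and take $C=C_\delta$.

Suppose that $\lambda=\gb(P)=\nu^+$. Then $\nu\ge\mu>\kappa^+$. Write
each $\alpha<\lambda$ as the union of a continuous increasing chain
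$\seq{E^\alpha_\xi}{\xi<\nu}$ of sets of size less than $\nu$. For a set
$E$ of ordinals and $\rho<\nu$ of cofinality $\kappa^+$, let
$E[\rho]=\set{\beta\in E}{\otp(E\cap\beta)\in C_\rho}$. Put
\[
\cP_\alpha=\set{E^\alpha_\xi[\rho]}{\xi,\rho<\nu,\ \cf\rho=\kappa^+},
\]
a family of size at most $\nu$.

Let $\delta<\lambda$ have cofinality $\kappa^+$. For each $\alpha<\delta$
we have $E^\delta_\xi\cap\alpha=E^\alpha_\xi$ for a closed unbounded set
of $\xi<\nu$. As $\nu>\kappa^+$ is regular, there is one $\xi$ such that
$E=E^\delta_\xi$ contains $C_\delta$ and $E\cap\alpha=E^\alpha_\xi$ for
all $\alpha\in C_\delta$. Then $\rho=\otp E<\nu$ has cofinality
$\kappa^+$, the set $C=E[\rho]$ is cofinal in $\delta$, and
$C\cap\alpha=E^\alpha_\xi[\rho]\in\cP_\alpha$ for all
$\alpha\in C_\delta$.
\end{proof}

\begin{lemma}\label{chain}
There is a sequence $\seq{f_\alpha}{\alpha<\lambda}$ in $P$ such that
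$f_\beta+m\le^*f_\alpha$ whenever $\beta<\alpha$, and every
$\delta\le\lambda$ of cofinality $\kappa^+$ is flat.
\end{lemma}

\begin{proof}
Recursively choose $f_\alpha\in P$ to be a $\le^*$-upper bound of
\[
\set{f_\beta+m}{\beta<\alpha}\ \cup\
\set{\textstyle\sup_{\beta\in c}f_\beta}{c\in\cP_\alpha},
\]
where sums and suprema are pointwise. This is possible because the
displayed set is a subset of $P$ of size less than $\gb(P)$.

Given $\delta$, take $C$ as in Lemma~\ref{ladders}, and put
$s_\alpha=\sup_{\beta\in C\cap\alpha}f_\beta$ for $\alpha\in C_\delta$.
These functions form a pointwise nondecreasing sequence of order type
$\kappa^+$. By construction $s_\alpha\le^*f_\alpha$, while
$f_\beta\le s_\alpha$ for $\beta\in C\cap\alpha$. Both $C$ and $C_\delta$
are cofinal in $\delta$, so $\delta$ is flat.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Some product $P$ satisfies $(*)$; for the second alternative, note that
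the supremum defining $\gb_\mu$ is attained if it is a successor
cardinal. Take $\seq{f_\alpha}{\alpha<\lambda}$ from Lemma~\ref{chain}
and put $X_\alpha=X(f_\alpha)$. Condition (a) of Lemma~\ref{glue} holds
because $f_\beta+m\le^*f_\alpha$ for $\beta<\alpha$ and $m(i)$ tends to
$\mu$. Condition (b) holds by Lemmas~\ref{lub} and~\ref{sup}. Hence
$\lambda\in\mad(\mu)$.
\end{proof}

Erd\H os and Hechler \cite{EH} showed that the size of a nontrivial mad
family on $\kappa$ belongs to $\mad(\mu)$, so $\ga_\mu\le2^\kappa$. Since
$\mu<\gb_\mu$, the answer to their second question follows.

\begin{corollary}[\cite{KKS}]
If $2^\kappa<\mu$, then $\mu\in\mad(\mu)$.
\end{corollary}

\end{document}
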